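\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kP}{\mathcal{P}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\title{Negativity probability of random Tur\'an sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that $\sum_{n\le x}f(n)/n$ is negative, where $f$ is a random completely multiplicative function with values $\pm1$. We prove that for large $x$ it lies between $\exp(-x^{\beta})$ and $\exp(-x^{0.99})$, for a constant $\beta<1$. The previous bounds were $2^{-\pi(x)}$ and $\exp(-x^c)$ with an unspecified $c>0$. We also disprove a related conjecture of Kucheriaviy on mean values over smooth numbers.
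\end{abstract}

\section{Introduction}

Let $\{f(p)\}_p$ be independent random variables indexed by the primes, each equal to $\pm1$ with probability $1/2$, and extend $f$ to a completely multiplicative function on $\N$. For an arithmetic function $g$, put
$$S_g(x)=\sum_{n\le x}\frac{g(n)}{n}.$$

The sign of such sums is an old subject. Tur\'an \cite{Tu} observed that the Riemann hypothesis would follow if $S_\lambda(x)$ were never negative, $\lambda$ being the Liouville function. Haselgrove \cite{Has} showed that it does change sign, and Borwein, Ferguson and Mossinghoff \cite{BFM} found that it first becomes negative at
$$N_0=72\,185\,376\,951\,205.$$
Granville and Soundararajan \cite{GS2} constructed, for each large $x$, a completely multiplicative $g$ with values $\pm1$ and $S_g(x)<-c/\log x$. Klurman and Mangerel \cite{KM} proved that $S_g(x)\ge -C(\log x)^{2/\pi-1}$ for every such $g$.

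The random Tur\'an problem, introduced by Angelo and Xu \cite{AX}, asks for the size of the probabilities
$$P_x=\pp\left(S_f(x)<0\right),\qquad Q=\pp\left(S_f(x)<0\ \text{for some } x\right).$$
The example of \cite{GS2} gives $P_x\ge2^{-\pi(x)}$ for large $x$, and to our knowledge no better lower bound has appeared. The upper bound has been improved several times. Below, $\log_k$ is the $k$-fold iterated logarithm.
\begin{itemize}
\item[-] Angelo and Xu \cite{AX} showed that $Q\le10^{-45}$ and
$$\log(1/P_x)\ge\exp\left(c\,\frac{\log x}{\log_2x}\right).$$
\item[-] Kerr and Klurman \cite{KK} replaced the factor $1/\log_2x$ by $\log_3x/\log_2x$, and Kucheriaviy \cite{Ku} replaced it by $\log_4x/\log_3x$.
\item[-] Klurman and Mangerel \cite[Theorem 2.3]{KM} proved, through a Hal\'asz-type formula for logarithmic means, that $P_x\ll\exp(-x^c)$ for some unspecified $c>0$.
\end{itemize}

These results leave open where the exponent $\log\log(1/P_x)/\log x$ lies in $(0,1]$, and in particular whether the bound $2^{-\pi(x)}$ is essentially the truth. We show that the exponent is eventually at least $0.99$, and that it nevertheless stays away from $1$.

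\begin{theo}\label{mth}
Let $f$ be the random completely multiplicative function above.
\begin{itemize}
\item[(a)] For every $x\ge2$,
\begin{equation}\label{upall}
P_x\le\exp\left(-\frac{x^{0.9}}{300\log x}\right),
\end{equation}
and for all sufficiently large $x$,
\begin{equation}\label{uplarge}
P_x\le\exp\left(-x^{0.99}\right).
\end{equation}
\item[(b)] There is a constant $\beta<1$ such that, for all sufficiently large $x$,
$$P_x\ge\exp\left(-x^{\beta}\right).$$
\end{itemize}
\end{theo}

We do not prove that the exponent converges. Part (a) uses the computer-assisted results of \cite{BFM,CH,LL}, stated in Section \ref{sec2}. Part (b) needs only classical prime number estimates and the fact that $S_\lambda$ takes a negative value. Since \eqref{upall} is explicit, it also improves the bound on $Q$.

\begin{cor}\label{corQ}
We have $Q<10^{-10^8}$.
\end{cor}

For comparison, $Q\ge2^{-\pi(N_0)}>10^{-10^{12}}$, see \cite{Ku}.

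Before the work \cite{KM}, Kucheriaviy had deduced $P_x\ll\exp(-x^c)$ from the following statement \cite[Conjecture 2]{Ku}: there is $\eps>0$ such that every completely multiplicative $g:\N\to[-1,1]$ vanishing at the primes $p>x^\eps$ satisfies
\begin{equation}\label{conj}
\sum_{n\le x}g(n)\ll\frac{x}{\log\log x}\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big).
\end{equation}
He noted that a counterexample would not surprise him, and that \cite{KM} leaves the question open. We show that \eqref{conj} is false and find the correct order.

\begin{theo}\label{thconj}
For $x\ge3$, every completely multiplicative $g:\N\to[-1,1]$ satisfies
\begin{equation}\label{conjup}
\sum_{n\le x}g(n)\ll x\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big).
\end{equation}
For each $\eps\in(0,1)$ and all large $x$, there is such a function $g$, with $g(p)=\pm1$ for $p\le x^\eps$ and $g(p)=0$ for $p>x^\eps$, for which
\begin{equation}\label{conjlow}
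\Big|\sum_{n\le x}g(n)\Big|\gg_\eps x\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big).
\end{equation}
\end{theo}

Let us outline the proof of Theorem \ref{mth}. We condition on the signs of the primes up to $y$, as is done in \cite{KM} with $y=\sqrt x$. The other primes contribute a small symmetric term, so everything depends on the sign of the sum over $y$-smooth integers. We write this sum as a nonnegative combination of values of $S_\lambda$, by an identity that goes back to Bateman and Chowla \cite{BC}, see also \cite{GS2}. For Part (a), we show that the negative values of $S_\lambda$ are too small to matter when $y\le x^{0.991}$, whatever the signs are. For Part (b), we give the sign $+1$ only to primes whose logarithms are close to a lattice. Products of these primes then accumulate at a place where $S_\lambda$ is negative, and this contribution dominates all the others. Signs that are periodic in $\log p$ are familiar from extremal examples for Hal\'asz-type bounds \cite{GS1,KM}.

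Section \ref{sec2} collects the estimates used throughout. Sections \ref{sec3} and \ref{sec4} treat Parts (a) and (b) of Theorem \ref{mth}, and Section \ref{sec5} treats Theorem \ref{thconj}.

\section{Preliminaries}\label{sec2}

The letter $p$ always denotes a prime, and $L=\log x$. We begin with explicit forms of Mertens' theorem.

\begin{lem}\label{lprime}
Let $\varphi$ be a nonnegative, bounded, monotone and integrable function on an interval $J\subset[0,\infty)$.
\begin{itemize}
\item[(i)] For $t\ge1$, we have $-1.2\le\sum_{d\le t}\Lambda(d)/d-\log t\le0$.
\item[(ii)] We have
$$\Big|\sum_{\log d\in J}\frac{\Lambda(d)}d\varphi(\log d)-\int_J\varphi\Big|\le1.2\sup\varphi.$$
\item[(iii)] If $J\subset[u,\infty)$ with $u\ge6$, then
$$\Big|\sum_{\log p\in J}\frac{\log p}p\varphi(\log p)-\int_J\varphi\Big|\le\frac{\sup\varphi}{u}.$$
\end{itemize}
\end{lem}

\begin{proof}
Put $R(t)=\sum_{p\le t}(\log p)/p-\log t+1.33258\ldots$, with the constant chosen so that $R(t)\to0$. By \cite[Theorem 6 and its Corollary]{RS}, we have $|R(t)|<1/(2\log t)$ for $t\ge319$, and $R(t)<1/\log t$ for $t\ge32$. Since $\sum_p\log p/(p(p-1))<0.76$, the upper bound in (i) follows for $t\ge32$. For $t<32$ it is checked directly. For the lower bound, we use
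$$t\sum_{d\le t}\frac{\Lambda(d)}d\ge\log\lfloor t\rfloor!\ge t\log t-t+1-\log t$$
and $(1-\log t)/t\ge-e^{-2}$. These bounds give (ii) and (iii) when $\varphi$ is the indicator of an interval. The general case follows from $\varphi=\int_0^{\sup\varphi}\mathbf 1_{\{\varphi>s\}}\,ds$.
\end{proof}

Next we consider the kernel
$$K(v)=S_\lambda(e^v),$$
which vanishes for $v<0$ and equals $1$ on $[0,\log2)$. Write $K_\pm=\max(\pm K,0)$. Let $M(t)=\sum_{n\le t}\mu(n)$. Chirre and Helfgott \cite[Corollary 1.3]{CH} proved that
\begin{equation}\label{ch}
|S_\mu(t)|\le\frac3{\pi\cdot10^{10}}+\frac{11.39}{\sqrt t}\qquad(t\ge1),
\end{equation}
and Lee and Leong \cite[Theorem 1.1]{LL} proved that
\begin{equation}\label{ll}
|M(t)|<33.56\,t(\log t)\exp\Big(-\sqrt{\frac{\log t}{5.56}}\Big)\qquad(\log t\ge4589.2).
\end{equation}
With $V_1=4\cdot10^4$, define the decreasing function
$$\Phi(v)=5.7(v+2)e^{-v/2}+2\cdot10^{-10}\min\{1,(V_1/v)^3\}\qquad(v\ge0),$$
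and let $\Phi_*=\Phi\,\mathbf 1_{[31.9,\infty)}$.

\begin{lem}\label{lker}
The kernel $K$ has the following properties.
\begin{itemize}
\item[(i)] For $v\ge0$, $|K(v)|\le\min\{2,\Phi(v)\}$. Moreover $\int K=\pi^2/6$.
\item[(ii)] We have $K_-\le\Phi_*$, and
$$\int\Phi_*\le6.1\cdot10^{-5},\qquad\sup\Phi_*\le2.3\cdot10^{-5},\qquad\sup_vv\Phi_*(v)\le7.4\cdot10^{-4}.$$
\end{itemize}
\end{lem}

\begin{proof}
The identity $\sum_{n\le t}\lambda(n)\lfloor t/n\rfloor=\lfloor\sqrt t\rfloor$ gives $|K|\le2$. We also have
\begin{equation}\label{squares}
K(v)=\sum_{d\le e^{v/2}}d^{-2}S_\mu(e^v/d^2).
\end{equation}
Hence \eqref{ch} gives $|K(v)|\le2\cdot10^{-10}+11.39(1+v/2)e^{-v/2}$, which is at most $\Phi(v)$ for $v\le V_1$.

If $\log t\ge2\cdot10^4$, then \eqref{ll} implies $|M(t)|\le t(\log t)^{-4}$, and therefore
$$|S_\mu(t)|=\Big|\frac{M(t)}t-\int_t^\infty\frac{M(s)}{s^2}\,ds\Big|\le(\log t)^{-3}.$$
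For $v\ge V_1$, we use this in \eqref{squares} when $d\le e^{v/4}$, and $|S_\mu|\le12$ otherwise. We obtain
$$|K(v)|\le8\zeta(2)v^{-3}+24e^{-v/4}\le14v^{-3}\le\Phi(v).$$
In particular $K$ is integrable. Its Laplace transform is $\zeta(2+2s)/(s\zeta(1+s))$, and letting $s\downarrow0$ completes the proof of (i).

By \cite{BFM}, $K(v)\ge0$ for $v<\log N_0=31.910\ldots$, so $K_-\le\Phi_*$. Since $e^{-15.95}<1.184\cdot10^{-7}$,
$$\int\Phi_*\le11.4\cdot35.9\,e^{-15.95}+3\cdot10^{-10}V_1<4.85\cdot10^{-5}+1.2\cdot10^{-5}.$$
The first term of $\Phi$ is less than $2.29\cdot10^{-5}$ at $v=31.9$, and it remains decreasing on $[31.9,\infty)$ after multiplication by $v$. The second term, multiplied by $v$, is at most $8\cdot10^{-6}$. This gives the last two bounds.
\end{proof}

For a completely multiplicative $g:\N\to[-1,1]$, let $h=g*\mu^2$, so that $g=h*\lambda$ and
\begin{equation}\label{conv}
S_g(x)=\sum_m\frac{h(m)}mK(L-\log m).
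\end{equation}
The function $h$ is multiplicative. If $g(p)=1$, then $h(p^j)=2$ for all $j\ge1$. If $g(p)=-1$, then $h(p^j)=0$ for all $j\ge1$. If $g(p)=0$, then $h(p)=1$ and $h(p^j)=0$ for $j\ge2$. Thus $h\ge0$ whenever $g$ takes values in $\{-1,0,1\}$. In general $h(p)=1+g(p)$ and $|h(p^j)|\le2$. Put
$$H(u)=\sum_{\log m\le u}\frac{|h(m)|}m\qquad(u\ge0),$$
and note that $H\ge1$. The next lemma rests on the classical device of inserting a logarithm, as in \cite{HR}. Here we have to keep track of the constants.

\begin{lem}\label{lh}
Let $g$, $h$ and $H$ be as above.
\begin{itemize}
\item[(i)] For every function $\varphi\ge0$,
$$\sum_m\frac{|h(m)|}m(\log m)\varphi(\log m)\le2\sum_m\frac{|h(m)|}m\sum_d\frac{\Lambda(d)}d\varphi(\log m+\log d).$$
\item[(ii)] For $0<U\le L$,
$$H(L)\le3(L/U)^2H(U)\quad\text{and}\quad\left(L^{-2}-2.4U^{-3}\right)H(L)\le U^{-2}H(U).$$
\item[(iii)] Let $v_1\ge0$. If $\varphi\ge0$ vanishes on $(-\infty,v_1)$ and is nonincreasing on $[v_1,\infty)$, then
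$$L\sum_m\frac{|h(m)|}m\varphi(L-\log m)\le\Big(2\int\varphi+2.4\sup\varphi+\sup_vv\varphi(v)\Big)H(L).$$
\end{itemize}
\end{lem}

\begin{proof}
The Euler factor of $h$ at $p$ is $(1+p^{-s})/(1-g(p)p^{-s})$. Hence $h\log=h*\Lambda_h$, where $\Lambda_h$ is supported on prime powers and $\Lambda_h(p^j)=(g(p)^j-(-1)^j)\log p$. As $|\Lambda_h|\le2\Lambda$, we get (i).

Let $G(u)=\int_0^uH(s)\,ds$. Part (i) with $\varphi=\mathbf 1_{[0,u]}$ and Lemma \ref{lprime} (i) give $uH(u)-G(u)\le2G(u)$. So $G(u)/u^3$ is nonincreasing, and
$$H(L)\le\frac{3G(L)}L\le\frac{3L^2G(U)}{U^3}\le\frac{3L^2H(U)}{U^2}.$$
Now take $\varphi(s)=s^{-3}\mathbf 1_{(U,L]}(s)$ in (i). Partial summation on the left and Lemma \ref{lprime} (ii) on the right yield
$$\frac{H(L)}{L^2}-\frac{H(U)}{U^2}+2\int_U^L\frac{H(s)}{s^3}\,ds\le2\int_U^L\frac{H(s)}{s^3}\,ds+\frac{2.4H(L)}{U^3}.$$
This proves (ii).

For (iii), write $L=\log m+(L-\log m)$. The first part is bounded by (i) and Lemma \ref{lprime} (ii). The second part is at most $H(L)\sup_vv\varphi(v)$.
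\end{proof}

The only probabilistic input about $f$ is the following. Let $\mathcal F_y$ be the $\sigma$-field generated by $\{f(p)\}_{p\le y}$. Let $f_y$ be the completely multiplicative function that agrees with $f$ at the primes $p\le y$ and vanishes at the other primes.

\begin{lem}\label{lcond}
Let $\sqrt x\le y\le x$ and $\sigma^2=\sum_{y<p\le x}S_f(x/p)^2/p^2$.
\begin{itemize}
\item[(i)] If $S_{f_y}(x)>0$, then $\pp(S_f(x)<0\mid\mathcal F_y)\le\exp\left(-S_{f_y}(x)^2/(2\sigma^2)\right)$.
\item[(ii)] If $S_{f_y}(x)<0$, then $\pp(S_f(x)<0\mid\mathcal F_y)\ge1/2$.
\end{itemize}
\end{lem}

\begin{proof}
An integer $n\le x$ has at most one prime factor exceeding $y$, counted with multiplicity. Hence
$$S_f(x)=S_{f_y}(x)+\sum_{y<p\le x}\frac{f(p)}pS_f(x/p).$$
The quantities $S_{f_y}(x)$ and $S_f(x/p)$ are $\mathcal F_y$-measurable. So (i) is Hoeffding's inequality \cite{Hoe}, and (ii) follows from the symmetry of the last sum.
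\end{proof}

\section{Upper bound on the negativity probability}\label{sec3}

Part (a) of Theorem \ref{mth} will follow from a deterministic positivity statement.

\begin{lem}\label{lpos}
Let $g$ be completely multiplicative with values in $\{-1,0,1\}$.
\begin{itemize}
\item[(i)] If $x\ge N_0$ and $g(p)=0$ for $p>x^{0.9}/2$, then $S_g(x)\ge0.37H(L/10)/L$.
\item[(ii)] If $x$ exceeds an absolute constant and $g(p)=0$ for $p>x^{0.991}$, then $S_g(x)\ge1/(20L)$.
\end{itemize}
\end{lem}

\noindent{\bf Proof of \eqref{upall}.} If $x<N_0$, every term in \eqref{conv} is nonnegative for $g=f$, so $P_x=0$. Let $x\ge N_0$, $y=x^{0.9}/2$ and $g=f_y$. Then $\log y\ge28$ and $\log y\ge0.87L$.

For $z\le x^{0.1}$, \eqref{conv} and $|K|\le2$ give $|S_f(z)|=|S_g(z)|\le2H(L/10)$. The integers $x^{0.1}<n\le2x^{0.1}$ satisfy $\sum1/n\le\log2+x^{-0.1}<0.74$. Hence $|S_f(x/p)|\le2.74H(L/10)$ for all $p>y$. By Lemma \ref{lprime} (iii) with $\varphi(s)=e^{-s}$, we have $\sum_{p>y}p^{-2}\le1.04/(y\log y)$. Consequently
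$$\sigma^2\le\frac{7.81H(L/10)^2}{y\log y}.$$
Together with Lemma \ref{lpos} (i), this gives
$$\frac{S_g(x)^2}{2\sigma^2}\ge\frac{0.37^2}{15.62}\cdot\frac{y\log y}{L^2}\ge\frac{x^{0.9}}{300L},$$
and Lemma \ref{lcond} (i) applies. \hfill$\square$

\medskip
\noindent{\bf Proof of \eqref{uplarge}.} Take $y=x^{0.991}$. The trivial bound $|S_f(x/p)|\le1+L$ gives $\sigma^2\le2L^2/y$ for large $x$. By Lemma \ref{lpos} (ii) and Lemma \ref{lcond} (i),
$$P_x\le\exp\left(-\frac{y}{1600L^4}\right)\le\exp\left(-x^{0.99}\right)$$
for large $x$. \hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{corQ}.} Put $\rho(t)=t^{0.9}/(300\log t)$. For $n\ge N_0$ we have $\rho(n)\ge\rho(N_0)>3\cdot10^8$ and $2\log n\le\rho(n)/100$. Thus
$$Q\le\sum_{n\ge N_0}e^{-\rho(n)}\le e^{-2.97\cdot10^8}\sum_{n\ge N_0}n^{-2}<10^{-10^8},$$
as stated. \hfill$\square$

\medskip
We turn to Lemma \ref{lpos}. Since $h\ge0$, \eqref{conv} and Lemma \ref{lker} (ii) give $S_g(x)\ge A-B$, where
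$$A=\sum_m\frac{h(m)}mK_+(L-\log m),\qquad B=\sum_m\frac{h(m)}m\Phi_*(L-\log m).$$
We bound $A$ from below by keeping only the integers $m$ that have a very large prime factor. At such primes $h(p)=1$, whatever the signs of the smaller primes are.

\medskip
\noindent{\bf Proof of Lemma \ref{lpos} (i).} Consider the integers $m=np$ with $n\le x^{0.1}$ and $x/(2n)<p\le x/n$. Since $p>x^{0.9}/2>n$, they are distinct and $h(m)=h(n)$. Moreover $K(L-\log m)=1$. By Lemma \ref{lprime} (iii),
$$LA\ge(\log2-1/28)H(L/10)\ge0.65H(L/10).$$
On the other hand, Lemma \ref{lh} (iii) and Lemma \ref{lker} (ii) give
$$LB\le\left(1.22\cdot10^{-4}+5.52\cdot10^{-5}+7.4\cdot10^{-4}\right)H(L)\le9.2\cdot10^{-4}H(L).$$
By Lemma \ref{lh} (ii), $H(L)\le300H(L/10)$. Therefore $L(A-B)\ge(0.65-0.276)H(L/10)$. \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{lpos} (ii).} Let $a=0.009$. Since $\int K_+\ge\pi^2/6$, we can fix $V$ with $\int_0^VK_+>1.6$. Put $U=aL-V$. We claim that, for large $x$ and uniformly in $g$,
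\begin{itemize}
\item[(c1)] $LA\ge1.6H(U)$,
\item[(c2)] $LB\le1.24\cdot10^{-4}H(L)$,
\item[(c3)] $H(L)\le(a^{-2}+o(1))H(U)$.
\end{itemize}
As $1.24\cdot10^{-4}a^{-2}<1.54$ and $H(U)\ge1$, these claims imply $L(A-B)\ge1/20$.

\medskip
\noindent{\it Proof of Claim (c1).} Consider $m=np$ with $\log n\le U$ and $xe^{-V}/n<p\le x/n$. Then $p>x^{1-a}>n$, so these integers are distinct and $h(m)=h(n)$. The function $K_+$ has finitely many steps in $[0,V]$. Applying Lemma \ref{lprime} (iii) to each step, we get, uniformly in $n$,
$$L\sum_p\frac{K_+(L-\log n-\log p)}p\ge\sum_p\frac{\log p}pK_+(L-\log n-\log p)=\int_0^VK_++o(1).$$
We multiply by $h(n)/n$ and sum over $n$. \hfill$\square$

\medskip
\noindent{\it Proof of Claim (c2).} The integers with $\log m<L-\sqrt L$ contribute at most $\Phi(\sqrt L)H(L)=O(L^{-3/2}H(L))$ to $B$. Let $B_1$ be the contribution of the others. By Lemma \ref{lh} (i),
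\begin{equation}\label{Bone}
(L-\sqrt L)B_1\le2\sum_{m\le x}\frac{h(m)}mF(L-\log m),
\end{equation}
where
$$F(s)=\sum_d\frac{\Lambda(d)}d\Phi_*(s-\log d).$$
The function $F$ is bounded, by Lemma \ref{lprime} (ii). As $s\to\infty$, the terms with $\log d\le s/2$ contribute at most $(s/2)\Phi(s/2)=o(1)$. Among the remaining terms, the higher prime powers contribute $o(1)$, and the primes contribute at most $\int\Phi_*+o(1)$ by Lemma \ref{lprime} (iii). So there is an absolute constant $s_0$ such that $F(s)\le6.15\cdot10^{-5}$ for $s\ge s_0$.

The integers with $L-\log m<s_0$ have negligible weight. Indeed, Lemma \ref{lh} (i) with $\varphi=\mathbf 1_{(L-s_0,L]}$ gives
$$(L-s_0)\left(H(L)-H(L-s_0)\right)\le2(s_0+1.2)H(L).$$
Thus the right side of \eqref{Bone} is at most $(1.23\cdot10^{-4}+o(1))H(L)$, and the claim follows. \hfill$\square$

\medskip
\noindent{\it Proof of Claim (c3).} This is the second inequality of Lemma \ref{lh} (ii), because $U/L\to a$. \hfill$\square$

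\section{Lower bound on the negativity probability}\label{sec4}

We now show that the positivity in Lemma \ref{lpos} fails for some exponent that is still smaller than $1$.

\begin{lem}\label{lneg}
There is $a\in(0,1/2)$ with the following property. For every large $x$, there is a completely multiplicative $g$, with $g(p)=\pm1$ for $p\le x^{1-a}$ and $g(p)=0$ for $p>x^{1-a}$, such that $S_g(x)<0$.
\end{lem}

\noindent{\bf Proof of Part (b) of Theorem \ref{mth}.} Let $y=x^{1-a}$ and let $g$ be as in Lemma \ref{lneg}. The event $f_y=g$ has probability $2^{-\pi(y)}$. By Lemma \ref{lcond} (ii), $P_x\ge2^{-\pi(y)-1}\ge\exp(-x^{1-a})$ for large $x$. \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{lneg}.} Since $K$ is a step function that takes a negative value, there are $\kappa>0$ and $0<w<\min\{1,v_0\}$ such that
$$K(v)=-\kappa\qquad\text{for }|v-v_0|<w.$$
Fix $C_0$ with $|K(v)|\le C_0(1+v)^{-2}$ for $v\ge0$. Such a constant exists by Lemma \ref{lker}, or by the prime number theorem with the classical error term. Set
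$$D=\max\{180,\,v_0+w+1,\,80C_0/\kappa\},\qquad\delta=\min\{1/20,\,\kappa/(160C_0)\}.$$
Then choose an integer $k$ so large that
\begin{equation}\label{choicek}
\delta k\ge4\qquad\text{and}\qquad\kappa we^{\delta k}>12C_0k.
\end{equation}
Finally, put $\eta=w/(2k)$ and define $a\in(0,1/2)$ by
$$\frac{4\eta}D\log\frac{1-a}a=\delta k.$$
None of these constants depends on $x$. From now on, $x$ is large in terms of all of them.

Let $\Theta=(L-v_0)/\lfloor(L-v_0)/D\rfloor$. Then $\Theta\ge D$, $\Theta\to D$ and $L-v_0\in\Theta\Z$. For $j\in\Z$, define the blocks
$$\kP_j=\{x^a<p\le x^{1-a}:\ |\log p-j\Theta|\le\eta\},$$
and let $\kP$ be their union. We take $g(p)=1$ for $p\in\kP$, $g(p)=-1$ for the other primes $p\le x^{1-a}$, and $g(p)=0$ for $p>x^{1-a}$.

Call the block $\kP_j$ complete if $[j\Theta-\eta,j\Theta+\eta]\subset(aL,(1-a)L]$. At most two nonempty blocks are incomplete. By Lemma \ref{lprime} (iii), uniformly in $j$,
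\begin{equation}\label{block}
\sum_{p\in\kP_j}\frac{2\log p}p\le4\eta+o(1)\le5\eta,
\end{equation}
and the sum equals $4\eta+o(1)\ge3\eta$ when the block is complete. Summing over the blocks, we find
\begin{equation}\label{nu}
\nu:=\sum_{p\in\kP}\frac2p=\frac{4\eta}D\log\frac{1-a}a+o(1)=\delta k+o(1).
\end{equation}

It is convenient to describe products of primes from $\kP$ by auxiliary random variables. Let $Z$ be Poisson with mean $\nu$. Let $q_1,q_2,\ldots$ be independent of $Z$ and of each other, with $\pp(q_i=p)=2/(\nu p)$ for $p\in\kP$. Put
$$W=\sum_{i=1}^Z\log q_i.$$
From $n\pp(Z=n)=\nu\pp(Z=n-1)$ we get, for every function $\Psi\ge0$,
\begin{equation}\label{palm}
\E\sum_{i=1}^Z\Psi(q_i,W-\log q_i,Z-1)=\sum_{p\in\kP}\frac2p\,\E\Psi(p,W,Z).
\end{equation}
By \eqref{nu} and Markov's inequality, $\pp(Z\ge k)\le2\delta$. Consider the event
$$\mathcal A=\{Z\le k,\ |L-W-v_0|<w\},$$
on which $K(L-W)=-\kappa$. We claim that
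\begin{itemize}
\item[(d1)] $S_g(x)\le e^\nu\,\E K(L-W)+3C_0/L$,
\item[(d2)] $\pp(\mathcal A)\ge2\eta/L$,
\item[(d3)] $\E\left[|K(L-W)|;\mathcal A^c\right]\le\kappa\eta/L$.
\end{itemize}
Claims (d2) and (d3) give $\E K(L-W)\le-\kappa\eta/L$. Since $e^\nu\ge e^{\delta k}/2$, Claim (d1) and \eqref{choicek} then give
$$LS_g(x)\le3C_0-\frac{\kappa we^{\delta k}}{4k}<0.$$
So it suffices to prove the three claims.

\medskip
\noindent{\it Proof of Claim (d1).} Let $m\le x$ with $h(m)\ne0$. Each prime factor of $m$ belongs to $\kP$ or exceeds $x^{1-a}$, and in both cases it exceeds $x^a$. Hence either $m$ is a prime in $(x^{1-a},x]$, or $m$ belongs to the set $\langle\kP\rangle$ of integers all of whose prime factors are in $\kP$. By Lemma \ref{lprime} (iii), the first case contributes to \eqref{conv} at most
$$\frac2L\sum_{x^{1-a}<p\le x}\frac{\log p}p\cdot\frac{C_0}{(1+L-\log p)^2}\le\frac{2C_0+o(1)}L.$$
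In the second case $h(m)=2^{\omega(m)}$. On the other hand,
$$e^\nu\,\E K(L-W)=\sum_{m\in\langle\kP\rangle}\frac{c(m)}mK(L-\log m),\qquad c(m)=\prod_{p^j\|m}\frac{2^j}{j!}.$$
We have $0\le c(m)\le h(m)$, with equality for squarefree $m$. The integers $m\in\langle\kP\rangle$ that are not squarefree satisfy
$$\sum\frac{h(m)}m\le\sum_{p\in\kP}\frac2{p(p-1)}\prod_{p\in\kP}\frac{p+1}{p-1}=O(x^{-a}).$$
As $K$ is bounded, the claim follows. \hfill$\square$

\medskip
\noindent{\it Proof of Claim (d2).} Call a pair $(s,n)$ good if $1\le n\le k-1$, $aL<s\le L/3$ and $\operatorname{dist}(s,\Theta\Z)\le n\eta$. For a good pair, let $j(s)$ be the integer nearest to $(L-v_0-s)/\Theta$. Since $L-v_0\in\Theta\Z$, every $t$ with $|t-j(s)\Theta|\le\eta$ satisfies
\begin{equation}\label{window}
|L-v_0-s-t|\le(n+1)\eta\le w/2.
\end{equation}
In particular $L/2<t<(1-a)L$, so the block $\kP_{j(s)}$ is complete.

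Let $\Psi(p,s,n)$ be the indicator that $(s,n)$ is good and $p\in\kP_{j(s)}$. In the sum on the left of \eqref{palm}, at most one term is nonzero, because the corresponding $q_i$ must be larger than all the others. If a term is nonzero, then $\mathcal A$ holds by \eqref{window}. Moreover, $(W,Z)$ is good as soon as $1\le Z\le k-1$ and $W\le L/3$. Therefore
$$\pp(\mathcal A)\ge\frac{3\eta}L\,\pp(1\le Z\le k-1,\ W\le L/3).$$
We have $\pp(Z=0)=e^{-\nu}\le1/20$ and $\pp(Z\ge k)\le1/10$. By \eqref{block},
$$\E W=\sum_{p\in\kP}\frac{2\log p}p\le5\eta\left(\frac L\Theta+1\right)\le\frac{6\eta L}D,$$
so $\pp(W>L/3)\le18\eta/D\le1/10$. Hence $\pp(\mathcal A)\ge9\eta/(4L)$. \hfill$\square$

\medskip
\noindent{\it Proof of Claim (d3).} For $t\ge0$, put $\psi_t(v)=C_0(1+v)^{-2}\mathbf 1_{[t,\infty)}(v)$. Given a real $s$, list in decreasing order the blocks that contain a prime with $s-\log p\ge t$, numbering them by $i=0,1,\ldots$ For $i\ge1$, all primes of the $i$-th block satisfy $s-\log p\ge t+i\Theta-2\eta\ge t+i$. So \eqref{block} gives
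\begin{equation}\label{psisum}
\sum_{p\in\kP}\frac{2\log p}p\psi_t(s-\log p)\le5\eta\sum_{i\ge0}\frac{C_0}{(1+t+i)^2}\le\frac{10C_0\eta}{1+t}.
\end{equation}
If $W<L/2$, then $\psi_t(L-W)\le4C_0/L^2$. If $W\ge L/2$, then $1\le(2/L)\sum_{i\le Z}\log q_i$. Combining this with \eqref{palm} and \eqref{psisum}, we obtain for every integer $n\ge0$
\begin{equation}\label{psiexp}
\E\left[\psi_t(L-W);Z\ge n\right]\le\frac{20C_0\eta}{(1+t)L}\,\pp(Z\ge n-1)+\frac{4C_0}{L^2}.
\end{equation}

Suppose that $Z\le k$ and $\mathcal A$ fails. Since $W$ is within $k\eta=w/2$ of $\Theta\Z$, we have $|L-W-v_0-j\Theta|\le w/2$ for some integer $j\ne0$. If $j<0$, then $L-W<0$ and $K(L-W)=0$. If $j>0$, then $L-W\ge D$. In both cases $|K(L-W)|\le\psi_D(L-W)$. When $Z>k$, we simply use $|K|\le\psi_0$. Applying \eqref{psiexp} with $(t,n)=(D,0)$ and with $(t,n)=(0,k+1)$, we get
$$\E\left[|K(L-W)|;\mathcal A^c\right]\le\left(\frac{20C_0}D+40C_0\delta\right)\frac\eta L+\frac{8C_0}{L^2}\le\frac{\kappa\eta}{2L}+\frac{8C_0}{L^2}.$$
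This proves (d3), and with it Lemma \ref{lneg}. \hfill$\square$

\section{Mean values on smooth numbers}\label{sec5}

In this section we prove Theorem \ref{thconj}. Put
$$\kL(z)=\sum_{n\le z}\lambda(n),\qquad\ell(v)=e^{-v}\kL(e^v).$$
Then $\ell(v)=0$ for $v<0$, and $\ell(v)\ll(1+v)^{-2}$ for $v\ge0$ by the prime number theorem with the classical error term.

\medskip
\noindent{\bf Proof of \eqref{conjup}.} From $g=h*\lambda$ and Lemma \ref{lh} (iii),
$$\frac1x\sum_{n\le x}g(n)=\sum_m\frac{h(m)}m\ell(L-\log m)\ll\frac{H(L)}L.$$
Moreover
$$H(L)\le\prod_{p\le x}\Big(1+\frac{1+g(p)}p+\frac{2}{p(p-1)}\Big)\ll L\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big),$$
which gives the result. \hfill$\square$

\medskip
For the lower bound, fix an integer $r\ge3$ with $2/(r+1)\le\eps$, and put $\alpha=1/(r+1)$ and $\alpha'=2/(2r+1)$. Cut $(\alpha,\alpha']$ into $r-1$ intervals of equal length. Let $I_1,\ldots,I_{r-1}$ be the sets of primes $p$ for which $(\log p)/L$ lies in these respective intervals, and let $I_r$ be the set of primes in $(x^{\alpha'},x^{2\alpha}]$.

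\begin{lem}\label{lmulti}
For large $x$, there are subsets $\kP_j\subset I_j$, $1\le j\le r$, such that
$$\Big|\sum_{p_1\in\kP_1,\ldots,p_r\in\kP_r}\kL\Big(\frac x{p_1\cdots p_r}\Big)\Big|\gg_r\frac xL.$$
\end{lem}

\noindent{\bf Proof of \eqref{conjlow}.} For $J\subset\{1,\ldots,r\}$, let $g_J$ be completely multiplicative, equal to $1$ on $\bigcup_{j\in J}\kP_j$, to $-1$ at the other primes $p\le x^\eps$, and to $0$ at the primes $p>x^\eps$. Comparing Euler factors, we see that $g_J=g_\emptyset*h_J$. Here $h_J(m)=2^{\omega(m)}$ if all prime factors of $m$ lie in $\bigcup_{j\in J}\kP_j$, and $h_J(m)=0$ otherwise.

In the alternating sum $\sum_J(-1)^{r-|J|}h_J(m)$, only the integers $m$ with a prime factor in each $\kP_j$ survive. All these primes exceed $x^{1/(r+1)}$. So a surviving $m\le x$ has the form $p_1\cdots p_r$ with $p_j\in\kP_j$, and $x/m<x^\alpha\le x^\eps$. Since $g_\emptyset=\lambda$ on the integers up to $x^\eps$, we get
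$$\sum_J(-1)^{r-|J|}\sum_{n\le x}g_J(n)=2^r\sum_{p_1\in\kP_1,\ldots,p_r\in\kP_r}\kL\Big(\frac x{p_1\cdots p_r}\Big).$$
By Lemma \ref{lmulti}, some $J$ satisfies $|\sum_{n\le x}g_J(n)|\gg_rx/L$. Finally, $g_J(p)=-1$ for all $p\le x^\alpha$, so $\exp(\sum_{p\le x}g_J(p)/p)\ll_r1/L$. \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{lmulti}.} For functions $\varphi_j$ on $I_j$, consider the multilinear form
$$\mathcal B(\varphi_1,\ldots,\varphi_r)=\sum_{p_1\in I_1,\ldots,p_r\in I_r}\varphi_1(p_1)\cdots\varphi_r(p_r)\,\kL\Big(\frac x{p_1\cdots p_r}\Big).$$
A function of modulus $1$ is a combination, with coefficients $\pm1$ and $\pm i$, of four functions with values in $[0,1]$. Each of these is a convex combination of indicator functions. It is therefore enough to find $\varphi_1,\ldots,\varphi_r$ of modulus $1$ with $|\mathcal B|\gg_rx/L$.

Since $\ell$ is a nonzero element of $L^1$, we can fix a real $t$ such that
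$$\widehat\ell(t):=\int_0^\infty\ell(v)e^{-itv}\,dv\ne0.$$
We take $\varphi_j(p)=p^{it}$ for all $j$. Given $p_1,\ldots,p_{r-1}$, put $z=x/(p_1\cdots p_{r-1})$, so that $x^{3\alpha'/2}\le z<x^{2\alpha}$. With $v_p=\log(z/p)$,
$$\sum_{p\in I_r}p^{it}\kL(z/p)=z^{1+it}\sum_{p\in I_r}\frac{\ell(v_p)e^{-itv_p}}p.$$
Fix $V\ge1$. For large $x$, all primes with $0\le v_p\le V$ belong to $I_r$. The function $\ell$ is piecewise continuous, so by Lemma \ref{lprime} (iii) these primes contribute
$$\frac1{\log z}\Big(\int_0^V\ell(v)e^{-itv}\,dv+o(1)\Big)$$
to the last sum. The primes of $I_r$ satisfy $\log p>\frac12\log z$, so by the same lemma those with $v_p>V$ contribute $O(1/(V\log z))$. As $V$ is arbitrary, the last sum equals $(\widehat\ell(t)+o(1))/\log z$, uniformly in $z$. Hence
$$\mathcal B=x^{1+it}\sum_{p_1\in I_1,\ldots,p_{r-1}\in I_{r-1}}\frac{\widehat\ell(t)+o(1)}{p_1\cdots p_{r-1}\log z}.$$
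Since $\sum_{p\in I_j}1/p\gg_r1$ for each $j$, we conclude that $|\mathcal B|\gg_rx/L$. \hfill$\square$

\end{document}
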